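\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=7em]{geometry}
\usepackage{amssymb,booktabs,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Modular Groups of $M_{24}$-twisted Product Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng's $M_{24}$-twisted products $\Phi_g$ are known to be Siegel modular forms of level~$N_g$. For every~$g$, we determine the largest subgroup of $\Sp_2(\RR)$ for which $\Phi_g$ is modular, together with the character. We show that the products attached to all commuting pairs in $M_{24}$ are Borcherds products, and we find their modular groups as well. We also prove the S-duality that Persson and Volpato conjectured for them.
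\end{abstract}

\maketitle

\section{Introduction}

Mathieu moonshine, observed in~\cite{EOT11} and established in~\cite{Ga16}, attaches to each $g \in M_{24}$ a weak Jacobi form $\cZ_g = \sum c_g(4n-r^2)\, q^n \zeta^r$ of weight~$0$ and index~$1$. Cheng~\cite{Che10} used these forms to build the products
\[
 \Phi_g(Z) = q_1 \zeta q_2 \prod_{(n,r,m)>0} \exp\Big( -\sum_{k \ge 1} \frac{c_{g^k}(4nm-r^2)}{k}\, (q_1^n \zeta^r q_2^m)^k \Big).
\]
Here $Z = \left(\begin{smallmatrix} \tau_1 & z \\ z & \tau_2 \end{smallmatrix}\right)$ lies in the Siegel upper half space $\HS_2$, $q_i = e(\tau_i)$, $\zeta = e(z)$, and $e(x) = \exp(2\pi i x)$. The condition $(n,r,m)>0$ stands for $m>0$, or $m=0<n$, or $m=n=0>r$. Let $n_g$ be the order of~$g$, let $h_g$ be the length of its shortest cycle on $24$ points, and call $N_g = n_g h_g$ its level. One has $h_g \mid \gcd(n_g,12)$.

Cheng and Duncan~\cite{CD12} conjectured that $\Phi_g$ is modular for $\Gamma_0^{(2)}(N_g)$. Four cases follow from~\cite{CG11}, and the main theorem of Raum~\cite{Ra13} covers the thirteen cases of prime power level. All classes were treated by Persson and Volpato~\cite{PV14}, by Govindarajan and Samanta~\cite{GS21}, and by Wang and Williams~\cite{WW22}. The last paper shows that $\Phi_g$ is a single-valued meromorphic Borcherds product, and computes its divisor.

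These results give lower bounds for the symmetry of $\Phi_g$. We determine it exactly. The \emph{modular group} $G(\Phi)$ of a meromorphic form $\Phi$ of weight~$k$ consists of all $\gamma = \left(\begin{smallmatrix} A & B \\ C & D \end{smallmatrix}\right) \in \Sp_2(\RR)$ such that $\Phi(\gamma Z) = \chi(\gamma) \det(CZ+D)^k\, \Phi(Z)$ for a constant $\chi(\gamma)$. To describe it, let $V$ be the real quadratic space of polynomials
\begin{equation}\label{eq:V}
 x(Z) = p_2 + p_1 \tau_1 + 2tz + u_1 \tau_2 - u_2 \det Z, \qquad Q(x) = p_1u_1 + p_2u_2 - t^2 .
\end{equation}
The rule $(\gamma^{-1}x)(Z) = \det(CZ+D)\, x(\gamma Z)$ identifies $\Sp_2(\RR)/\{\pm1\}$ with the identity component of $\mathrm{O}(V)$. Put $v = 2z \in V$. For a lattice $L \subset V$ containing~$v$, set
\[
 \Gamma(L) = \{ \gamma \in \Sp_2(\RR) : \gamma L = L,\ \gamma v \in v + 2L \}.
\]
Write $\eta_g$ for the eta product given by the cycle shape of~$g$, and $\varsigma_g$ for its Dirichlet character.

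\begin{theorem}\label{thm:main}
Let $g \in M_{24}$, and define
\[
 L_g = \{ x \in V : p_1, t, u_1 \in \ZZ,\ u_2 \in n_g\ZZ,\ p_2 \in u_2/N_g + \ZZ \}.
\]
\begin{enumerate}[(i)]
\item $G(\Phi_g) = \Gamma(L_g)$.
\item $G(\Phi_g) \cap \Sp_2(\ZZ) = \Gamma_0^{(2)}(N_g)$.
\item $G(\Phi_g)$ is generated by $\Gamma_0^{(2)}(N_g)$ and the stabilizer in $G(\Phi_g)$ of the diagonal $z=0$. On the first group, the character of $\Phi_g$ is $\varsigma_g(\det D)$. On the second, it is the character of $\eta_g(\tau_1)\eta_g(\tau_2)$.
\end{enumerate}
\end{theorem}

For example, $G(\Phi_g)$ always contains $Z \mapsto -(N_gZ)^{-1}$ and
\[
 (\tau_1, z, \tau_2) \mapsto \Big( \frac{\tau_1}{n_g\tau_1+1},\ \frac{z}{n_g\tau_1+1},\ \tau_2 - \frac{n_g z^2}{n_g\tau_1+1} - \frac{1}{h_g} \Big).
\]

Persson and Volpato~\cite{PV14} defined products $\Phi_{g_1,g_2}$ for all commuting pairs in $M_{24}$, with $\Phi_{1,g} = \Phi_g$, and established their transformation law under certain discrete groups. Our method applies to this whole family. The groups $\cA = \langle g_1, g_2 \rangle$ fall into $21$ cyclic and $34$ non-cyclic conjugacy classes. We number the latter as in \cite[Table~1]{GPRV13}, and call the classes 13, 22, 23, 24, and 27 \emph{exceptional}. In Section~\ref{sec:products} we attach to each pair an explicit even lattice $L \subset V$ with $|L^\vee/L| = 2|\cA|^2$. Let
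\[
 R = \{ x \in \tfrac12 v + L : Q(x) = -\tfrac14 \},
\]
and let $L_0 \subseteq L$ be spanned by the differences of elements of~$R$. Both lattices are listed in Table~\ref{tab:types}. We write $x^\perp \subset \HS_2$ for the zero set of~$x$.

\begin{theorem}\label{thm:pairs}
For every commuting pair, $\Phi_{g_1,g_2}$ is a meromorphic Borcherds product for~$L$. Its weight is $s/2-2$, where $s$ is the number of orbits of $\cA$ on $24$ points. It vanishes to order~$2$ along $x^\perp$ for $x \in R$, and along no other divisor. Its modular group is
\begin{enumerate}[(i)]
\item $\Gamma(L_0)$, if all elements of $\cA$ have level at most~$4$;
\item $\Gamma(L)$, for all other non-exceptional $\cA$;
\item the stabilizer in $\Gamma(L)$ of the Jacobi form~\eqref{eq:F}, of index $2$, $2$, $4$, $4$, for the classes 13, 22, 23, 24, respectively;
\item the stabilizer in $\Gamma(L_0)$ of one of the sets~\eqref{eq:S}, of index~$4$, for class 27.
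\end{enumerate}
\end{theorem}

In~\cite{PV14}, an S-duality relation is proved for at least one pair of generators of each~$\cA$, and such relations are conjectured for all pairs. We confirm this.

\begin{theorem}\label{thm:duality}
Let $(g_1,g_2)$ be any commuting pair, and put $N = N_{g_1}$. There are $g_2' \in M_{24}$ commuting with $g_1$, real numbers $s_1, s_2$, and a constant $c \ne 0$ such that
\[
 \Phi_{g_1,g_2}(N\tau_2 + s_1,\ z,\ \tau_1/N + s_2) = c\, \Phi_{g_1,g_2'}(\tau_1, z, \tau_2).
\]
\end{theorem}

Each product depends on a choice of phases, which amounts to a real translation of its last variable. The shifts $s_1$ and $s_2$ can be absorbed into these choices.

The proofs rest on two facts. First, the zeros of the product determine $R$, and this bounds its modular group from above. Second, away from the exceptional classes, the input of the Borcherds lift is determined by the discriminant form alone. This gives both the lower bound and the dualities.

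Several ingredients come from earlier work. Fourier transforms of twisted traces serve as inputs of Borcherds products in~\cite{Ca12} and~\cite{WW22}. For cyclic~$\cA$, our lattices of signature $(2,2)$ are those of CHL models, whose Atkin--Lehner dualities are studied in~\cite{PV17}. The growth condition at the cusps is that of~\cite{CD12b}. Vanishing theorems like Lemma~\ref{lem:null} are used in~\cite{CDH17} to characterize moonshine functions.

Section~\ref{sec:preliminaries} collects facts on Jacobi forms and twisted twining genera, and Section~\ref{sec:borcherds} recalls Borcherds's theorem. In Section~\ref{sec:products} we construct the lattices and identify the products. The three theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} has closing remarks. The tables are in Appendix~\ref{app:tables}.

\section{Preliminaries}\label{sec:preliminaries}

We write $(x,y) = Q(x+y)-Q(x)-Q(y)$ for the bilinear form attached to~$Q$. The standard generators of $\SL_2(\ZZ)$ are denoted by $S$ and~$T$.

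\subsection{Jacobi forms of index~$1$}

Unless stated otherwise, Jacobi forms are weak, of weight~$0$ and index~$1$, for a finite index subgroup of $\SL_2(\ZZ)$. By~\cite{EZ85}, each has the shape
\[
 \psi = a\, \phi_{0,1} + f\, \phi_{-2,1}, \qquad \phi_{0,1} = \zeta + 10 + \zeta^{-1} + O(q), \quad \phi_{-2,1} = \zeta - 2 + \zeta^{-1} + O(q),
\]
with a constant $a$ and a holomorphic modular form $f$ of weight~$2$. Call $\psi$ \emph{null} if the coefficient of $q^\nu\zeta$ in $\psi|\gamma$ vanishes for all $\nu < 1/8$ and all $\gamma \in \SL_2(\ZZ)$. Let $\cJ$ be the span of all $\cZ_g|\gamma$ with $g \in M_{24}$ and $\gamma \in \SL_2(\ZZ)$.

\begin{lemma}\label{lem:null}
\begin{enumerate}[(i)]
\item A null form equals $\eta^3 H \phi_{-2,1}$, where $H$ is a holomorphic modular form of weight~$1/2$. If $H \neq 0$, then the mean over $\gamma \in \SL_2(\ZZ)$ of the lowest exponent of $q$ in $H|\gamma$ is at most $1/24$.
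\item The only null form in $\cJ$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $f|\gamma = -a + O(q^{1/8})$ for every~$\gamma$. The trace of $f$ to level~$1$ vanishes, so $a = 0$. Hence $H = f/\eta^3$ is holomorphic at all cusps. The bound is the valence formula.

(ii) Let $N$ be the least common multiple of all $N_g$. Its odd part is cubefree. The $\SL_2(\ZZ)$-module $\cJ$ is semisimple and generated by its $\Gamma_0(N)$-invariants. The submodule of null forms is a quotient of $\cJ$, so it has the same property. It therefore suffices to treat a null form for $\Gamma_0(N)$.

For such a form, $H(8\tau)$ has weight~$1/2$, level $64N$, and trivial character, and its exponents are congruent to $7$ modulo~$8$. By \cite[Theorem~A]{SS77}, this space of modular forms is spanned by the series $\sum_k \chi_d(k) q^{dk^2}$ with $4r^2d \mid 64N$, where $\chi_d$ is the primitive character of $\QQ(\sqrt d)$ and $r$ is its conductor. An odd prime $\ell$ that divides the squarefree part of $d$ also divides~$r$, which would give $\ell^3 \mid N$. So $d$ is a square or twice a square, and $dk^2 \not\equiv 7 \pmod 8$. Thus $H = 0$.
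\end{proof}

\subsection{Twisted twining genera}

We use the following results of Gaberdiel, Persson, Ronellenfitsch, and Volpato~\cite{GPRV13}; see also \cite[Section~3]{GPV13}. There are a normalized $3$-cocycle $\alpha$ on $M_{24}$ with values in $\mathrm U(1)$, and Jacobi forms $\phi_{g,h}$ for all commuting pairs, with the properties below. For pairwise commuting elements put $\theta_g(h,k) = \alpha(g,h,k)\alpha(h,k,g)/\alpha(h,g,k)$.
\begin{enumerate}
\item[(G1)] $\phi_{1,g} = \cZ_g = 2\zeta + (\operatorname{fix}(g) - 4) + 2\zeta^{-1} + O(q)$, where $\operatorname{fix}(g)$ counts fixed points. It transforms under $\left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right) \in \Gamma_0(n_g)$ with the character $e(cd/N_g)$.
\item[(G2)] $\phi_{g,h}|T = \theta_g(g,h)\, \phi_{g,gh}$ and $\phi_{g,h}|S = \theta_h(g,g^{-1})^{-1} \phi_{h,g^{-1}}$.
\item[(G3)] Let $g \ne 1$ lie in an abelian subgroup~$\cA$, and let $\nu \le 1/4$. As a function of $h \in \cA$, the coefficient of $q^\nu\zeta^r$ in $\phi_{g,h}$ is a virtual $\theta_g$-projective character. For $r = 1$, it is minus the character of a $\theta_g$-projective representation $K_{g,\nu}$.
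\item[(G4)] If $\langle g,h \rangle$ is not cyclic, then $\phi_{g,h} \ne 0$ exactly for the classes 13, 23, 24, and 27.
\end{enumerate}
Property (G3) concerns only the lowest levels of the decomposition into $\mathcal N=4$ characters, which was verified in~\cite{GPRV13} for the first $500$ levels. We do not need its conjectural extension to all levels. The exceptional groups are exactly those that contain a group listed in~(G4).

The sum $P_g = \sum_{\nu < 1/4} \dim K_{g,\nu}\, q^\nu$ is read off from $\cZ_g|S$ and is given in Table~\ref{tab:classes}. All of its exponents are at least $1/8$. This expresses the boundedness of the Mathieu mock modular forms at the cusp~$0$ for $g \neq 1$; compare~\cite{CD12b}.

\section{Borcherds products}\label{sec:borcherds}

Let $M \subset V$ be an even lattice of rank~$4$ that is orthogonal to $v$ and contains the polynomial~$1$ as a primitive vector. Put $\cD = M^\vee/M$ and $L = M \oplus \ZZ v$. A \emph{Jacobi form for $\cD$} is a family $F = (F_\mu)_{\mu \in \cD}$ of Jacobi forms with
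\begin{equation}\label{eq:weil}
 F_\mu|T = e(Q(\mu))\, F_\mu, \qquad F_\mu|S = |\cD|^{-1/2} \sum_{\mu' \in \cD} e(-(\mu,\mu'))\, F_{\mu'} .
\end{equation}
For $x = \mu + \frac r2 v \in L^\vee$, let $c(x)$ be the coefficient of $q^{Q(\mu)}\zeta^r$ in $F_\mu$. By the theta decomposition, $c(x)$ depends only on $x + L$ and $Q(x)$. These numbers are the coefficients of a weakly holomorphic form of weight $-1/2$ for the Weil representation of~$L$. In this notation, \cite[Theorem~13.3]{Bo98} reads as follows.

\begin{theorem}[Borcherds]\label{thm:borcherds}
Assume that $c(x) \in \ZZ$ whenever $Q(x) \le 0$. Then there is a meromorphic modular form $\Psi$ on $\HS_2$, of weight $c(0)/2$ and with unitary multiplier, for the subgroup of $\Gamma(L)$ that acts trivially on $L^\vee/L$. Its order along $x^\perp$ is the sum of $c(y)$ over $y \in L^\vee \cap \RR_{>0}\,x$. If $\operatorname{Im} Z$ is large and lies in a Weyl chamber, then $\Psi$ is a constant multiple of
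\[
 e(\rho(Z)) \prod_x \big(1 - e(x(Z))\big)^{c(x)} .
\]
Here $\rho$ is a linear form, and $x$ runs through the elements of $L^\vee/\ZZ \cdot 1$ with $u_2 = 0$ and $\operatorname{Im} x(Z) > 0$.
\end{theorem}

If $u_2 = 0$ and $c(x) \ne 0$, then $p_1u_1 \ge 0$ and $r^2 \le 4p_1u_1+1$. So for $\operatorname{Im} Z$ proportional to $\left(\begin{smallmatrix} 1 & -\delta \\ -\delta & 1 \end{smallmatrix}\right)$ with small $\delta > 0$, the positivity condition becomes $(p_1,r,u_1) > 0$. We always use this chamber.

Two meromorphic forms for commensurable arithmetic groups are proportional if they have the same weight and divisor. Indeed, characters of such groups have finite order, so the quotient is constant by the Koecher principle.

\section{Siegel product expansions by Persson--Volpato}\label{sec:products}

\subsection{The products}

Fix a commuting pair. Let $\Lambda = \ZZ^2$, and let $\Lambda_0$ be the kernel of the map $\Lambda \to \cA$, $u \mapsto \bar u = g_1^{u_1}g_2^{u_2}$. We write $n_u$, $h_u$, $N_u$, $P_u$ for the data of $\bar u$.

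Since $H^3(\ZZ^2, \mathrm U(1)) = 0$, the pullback of $\alpha$ to $\Lambda$ is the coboundary of a normalized $2$-cochain~$\beta$. Put
\[
 \kappa(u,w) = \beta(u,w)/\beta(w,u), \qquad \phi[u,w] = \kappa(u,w)\, \phi_{\bar u, \bar w}.
\]
Expanding the coboundary gives $\theta_{\bar u}(\bar w, \bar w') = \kappa(u,w+w')\, \kappa(u,w)^{-1} \kappa(u,w')^{-1}$. Hence the projective characters in (G3) become ordinary characters of~$\Lambda$. Since $\alpha$ is normalized, $\kappa$ is bimultiplicative on $\Lambda \times \Lambda_0$. Using (G2), we find for $\lambda \in \Lambda_0$ that
\begin{equation}\label{eq:family}
 \phi[u,w]|T = \phi[u,u+w], \qquad \phi[u,w]|S = \phi[w,-u], \qquad \phi[u,w+\lambda] = \kappa(u,\lambda)\, \phi[u,w].
\end{equation}
By (G1), $T^{n_u}$ multiplies $\phi[u,0]$ by $e(-1/h_u)$. Therefore
\begin{equation}\label{eq:kappa}
 \kappa(u, n_u u) = e(-1/h_u).
\end{equation}

For each orbit of $\cA$ on $24$ points, the point stabilizer in $\Lambda$ has a basis $(d,0)$, $(-b,a)$ with $a>0$ and $0 \le b < d$. Let $\eta_{g_1,g_2}(\tau)$ be the product of $\eta((a\tau+b)/d)$ over all orbits. Define
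\begin{equation}\label{eq:Phi}
 \Phi_{g_1,g_2}(Z) = q_2\, \eta_{g_1,g_2}(\tau_1)\, \phi_{-2,1}(\tau_1,z) \exp\Big( - \sum_{a,d \ge 1} \frac{q_2^{ad}}{ad} \sum_{b \bmod d} \phi[(d,0),(-b,a)] \Big( \frac{a\tau_1+b}{d}, az \Big) \Big).
\end{equation}
If $\kappa((1,0),(0,1)) = 1$, this is the product of~\cite{PV14} up to a constant: the phases in the twisted Hecke operators used there are absorbed by~$\kappa$. Another choice of $\beta$ multiplies $\kappa(u,w)$ by $e(s\det(u,w))$ for some real~$s$. Up to a constant factor, this translates $\tau_2$ by~$s$. For $g_1 = 1$ we let $\beta(u,w)$ depend only on $u_2$ and $w_2$, and then $\Phi_{1,g} = \Phi_g$.

\subsection{The lattice}

Let $\Lambda^*$ be the dual of~$\Lambda$. By~\eqref{eq:V}, the orthogonal complement of $v$ in $V$ consists of pairs $(u,p) \in \Lambda_\RR \oplus \Lambda_\RR^*$, with $Q(u,p) = \langle p,u \rangle$. We say that $(u,p)$ lies \emph{over}~$u$. Define
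\begin{align*}
 M &= \{ (\lambda,p) : \lambda \in \Lambda_0,\ e(\langle p,w \rangle) = \kappa(\lambda,w) \text{ for all } w \in \Lambda \}, \\
 M^\vee &= \{ (u,p) : u \in \Lambda,\ e(\langle p,\lambda \rangle) = \kappa(u,\lambda) \text{ for all } \lambda \in \Lambda_0 \}.
\end{align*}
The lattice $M$ is even, because $\kappa(\lambda,\lambda) = 1$. The two lattices pair integrally, because $\kappa(u,\lambda)\kappa(\lambda,u) = 1$. Their covolumes are $|\cA|$ and $|\cA|^{-1}$, so they are dual to each other, and $|\cD| = |\cA|^2$. After a translation of $\tau_2$, $\kappa$ is trivial on $\Lambda_0 \times \Lambda_0$, and then $M$ is rational.

We put $L = M \oplus \ZZ v$. Equation~\eqref{eq:kappa} shows that $L = L_g$ for the pair $(1,g)$, and that in general
\begin{equation}\label{eq:norms}
 Q(\mu) \in -\frac{1}{N_u} + \frac{1}{n_u}\ZZ \qquad \text{for $\mu \in M^\vee$ over $u$.}
\end{equation}
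Consider the mutually inverse Fourier transforms
\begin{equation}\label{eq:F}
 F_{(u,p)} = \frac{1}{|\cA|} \sum_{w \in \Lambda/\Lambda_0} e(-\langle p,w \rangle)\, \phi[u,w], \qquad
 \phi[u,w] = \sum_{\substack{p \bmod \Lambda^* \\ (u,p) \in M^\vee}} e(\langle p,w \rangle)\, F_{(u,p)} .
\end{equation}
As $\phi[u+\lambda,w] = \kappa(\lambda,w)\phi[u,w]$, the function $F_\mu$ depends only on $\mu \in \cD$. Under~\eqref{eq:F}, the relations~\eqref{eq:family} are equivalent to~\eqref{eq:weil}. So $F$ is a Jacobi form for~$\cD$.

Each coefficient of $F_{(u,p)}$ is the multiplicity of the character $e(\langle p,\cdot \rangle)$ in a coefficient of $\phi[u,\cdot]$. By (G1), (G3), and Table~\ref{tab:classes}, $F$ satisfies the hypothesis of Theorem~\ref{thm:borcherds}, and moreover:
\begin{enumerate}
\item[($*$)] For $\nu < 1/4$, the coefficient of $q^\nu\zeta$ in $F_\mu$ equals $2$ if $(\mu,\nu) = (0,0)$. Otherwise it is a non-positive integer, which vanishes if $\nu < 1/8$.
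\end{enumerate}

Call $x \in L^\vee$ a \emph{pole vector} if $Q(x) < 0$ and $c(x) < 0$. Since $F$ is weak, $(x,v)$ is then odd. If $u \in \Lambda$ is primitive, adding elements of $\Lambda^*$ to $p$ changes $Q(u,p)$ by arbitrary integers. So if $P_u \ne 0$, there is a pole vector $(u,p) + v/2$.

\begin{proposition}\label{prop:product}
The product $\Phi = \Phi_{g_1,g_2}$ is proportional to the Borcherds product $\Psi$ of~$F$. Its weight and zeros are as stated in Theorem~\ref{thm:pairs}, and its poles are the $x^\perp$ for pole vectors~$x$. The group $G(\Phi)$ is the stabilizer of the pole divisor in $\Gamma(L_0)$.
\end{proposition}

\begin{proof}
Insert the second formula of~\eqref{eq:F} into~\eqref{eq:Phi}. The sum over $b$ selects those terms $q^\nu\zeta^r$ of $F_{((d,0),p)}$ that satisfy $\nu/d \equiv p_1 \pmod 1$. The exponent in~\eqref{eq:Phi} thus becomes
\[
 -\sum_x c(x) \sum_{a \ge 1} \frac{e(a\,x(Z))}{a},
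\]
where $x$ runs through the elements of $L^\vee/\ZZ \cdot 1$ with $u_2 = 0$ and $u_1 > 0$. This gives the factors of $\Psi$ with $u_1 > 0$.

The factors with $u = 0$ are computed from (G1). Up to monomials, $2\zeta - 4 + 2\zeta^{-1}$ contributes $\phi_{-2,1}$, and the permutation character of an orbit contributes $\prod_{k \ge 1}(1 - e(k(a\tau_1+b)/d))$. Hence $\Psi$ is proportional to $q_1^{\rho_1}\zeta^{\rho_0}q_2^{\rho_2}\,\Phi$ for some real~$\rho_i$.

The leading Fourier--Jacobi coefficients of $\Psi$ and $\Phi$ both transform like Jacobi forms under a finite index subgroup of $\SL_2(\ZZ)$. So their quotient $e(\rho_1\tau_1 + \rho_0 z)$ transforms with index $\rho_2$, some weight~$k'$, and a multiplier. Apply an element with lower row $(c,d)$, $c \neq 0$. The dependence on $z$ gives $\rho_0 = \rho_2 = 0$. The behavior at $\tau_1 = -d/c$ then gives $\rho_1 = k' = 0$. Thus $\Psi$ is proportional to $\Phi$, and its weight is that of $\eta_{g_1,g_2}\phi_{-2,1}$.

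By~($*$), the vectors of negative norm with $c(x) > 0$ are exactly those in~$R$, and for these $c(x) = 2$. They are primitive in $L^\vee$, since $2x \in L$ and $(x,2x) = -1$. Their proper multiples have norm below $-1/4$, where $c$ vanishes. This gives the divisor.

An element of $G(\Phi)$ preserves the zeros and the form~$Q$, so it preserves~$R$. The stabilizer of $R$ is $\Gamma(L_0)$, because $R$ is the set of vectors of norm $-1/4$ in $v/2 + L_0$. We see below that $L_0$ has finite index in~$L$. The last assertion now follows from the remark that ends Section~\ref{sec:borcherds}.
\end{proof}

\subsection{Types}\label{ssec:types}

Choose a basis $\eps_1,\eps_2$ of $\Lambda$ such that $m\eps_1, n\eps_2$ is a basis of $\Lambda_0$ and $m \mid n$. Choose $x_1,x_2 \in M$ over $m\eps_1$ and $n\eps_2$. In the coordinates $i_1\eps_1^* + i_2\eps_2^* + j_1x_1 + j_2x_2$ on~$M$, we have
\begin{equation}\label{eq:type}
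 Q = m\, i_1j_1 + n\, i_2j_2 + \mathfrak q(j), \qquad \mathfrak q(j) = aj_1^2 + bj_2^2 + cj_1j_2 .
\end{equation}
Other choices of $x_1,x_2$ change $a$, $b$, $c$ by arbitrary multiples of $m$, $n$, $m$, respectively. We call $(m,n;a,b,c)$ a \emph{type} of $(M,I)$, where $I$ is the isotropic plane $\Lambda_\RR^*$.

Suppose that $\mu \in M^\vee$ lies over~$u$ and $x \in M$ lies over $n_uu$. Then $x - n_u\mu \in I$ is isotropic, so
\begin{equation}\label{eq:abc}
 Q(x) \equiv -n_u^2\, Q(\mu) \equiv n_u/h_u \pmod{n_u}.
\end{equation}
For $u = \eps_1$, $\eps_2$, and $\eps_3 = \eps_1 + \frac nm \eps_2$, this determines $a$, $b$, and $a+b+c$. A cyclic group $\langle g \rangle$ has type $(1,n_g;0,n_g/h_g,0)$. The other types are obtained from \cite[Table~1]{GPRV13} and are listed in Table~\ref{tab:types}. We always have $m \le 4$, so that $(\ZZ/m)^\times = \{\pm1\}$ and every generating pair of $\cA$ lifts to a basis of~$\Lambda$.

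We have $L_0 = M_0 \oplus \ZZ v$, where $M_0$ is spanned by the $y \in M$ with $Q(y) = k(k+1)$ for some $k \in \ZZ$. By~\eqref{eq:type}, $M_0$ is spanned by $\Lambda^*$ and those $j_1x_1 + j_2x_2$ for which
\[
 \mathfrak q(j) \equiv k(k+1) \pmod{\gcd(mj_1,nj_2)}
\]
is solvable. In particular, $M_0 = M$ if $m = 1$ or if $a,b \in \{0,2\}$. In the remaining cases, reduction modulo $2$ or $3$ gives the condition in the last column of Table~\ref{tab:types}. The solutions among $j = (1,0)$, $(0,1)$, $(1,\pm1)$, $(1,2)$, $(1,3)$, $(2,0)$, $(2,2)$ show that this condition describes $M_0$ exactly.

\section{Proof of the Main Theorems}\label{sec:proofs}

\subsection{Rigidity}

The translation $\tau_2 \mapsto \tau_2 + 1/m$ acts by $(u,p) \mapsto (u, p + \det(u,\cdot)/m)$. It preserves $M$, because $\Lambda_0 \subseteq m\Lambda$. We call the images of $F$ under its powers the \emph{translates} of~$F$.

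\begin{proposition}\label{prop:rigid}
Let $F$ and $F'$ belong to two commuting pairs, and let $\iota : \cD \to \cD'$ be an isometry of their discriminant forms.
\begin{enumerate}[(i)]
\item If neither group is exceptional, then $\iota F = F'$.
\item If both groups lie in the same exceptional class, then $\iota F$ is a translate of~$F'$. For the classes 13, 22, 23, 24, 27, there are $2$, $2$, $4$, $4$, $2$ translates, and their Borcherds products have distinct divisors.
\end{enumerate}
\end{proposition}

\begin{proof}
By~($*$), the components of $\iota F - F'$ are null. In case~(i) they lie in~$\cJ$, by (G2) and (G4). So they vanish by Lemma~\ref{lem:null}.

Now let $\cA$ be exceptional. Fix a primitive $u_0 \in \Lambda$ whose image has class 4A or 8A. Exactly $m$ classes $\mu_k \in \cD$, $k \bmod m$, lie over $u_0$ and have norm $1/8$. We number them so that the translation maps $\mu_k$ to $\mu_{k+1}$. For a Jacobi form for $\cD$ that satisfies~($*$), let $-d(\mu)$ be the coefficient of $q^{1/8}\zeta$ in its component~$\mu$, and put $d_k = d(\mu_k)$. We first show that the $d_k$ determine the form.

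Let $E$ be the difference of two such forms, and define $E[u,w]$ by~\eqref{eq:F}. These are null forms, so $E[u,w] = \eta^3 H[u,w]\,\phi_{-2,1}$. By~\eqref{eq:norms}, the lowest exponent of $H[u,w]$ is at least the following number $o(u)$.
\[
\begin{array}{c|ccccccc}
 \bar u & \text{1A} & \text{2A} & \text{2B} & \text{4B} & \text{4C} & \text{4A} & \text{8A} \\ \hline
 o(u) & 7/8 & 3/8 & 1/8 & 1/8 & 1/16 & 0 & 0
\end{array}
\]
We average $o(u)$ over the $\SL_2(\ZZ)$-orbit of $(\bar u,\bar w)$. Put $\cB = \langle \bar u,\bar w \rangle$, written additively.
\begin{itemize}
\item If $\cB$ is cyclic, then $\bar u \in 2\cB$ for at least a third of the orbit. There $o(u) \ge 1/8$, and the value $7/8$ occurs. So the mean exceeds $1/24$.
\item If $\cB$ is not cyclic, then $\bar u$ is equidistributed over the three non-zero cosets of $2\cB$. Suppose that $\cB$ is not exceptional. By \cite[Table~1]{GPRV13}, it lies in one of the classes 1, 2, 8, 10, 11, 15, 17, 18, 20. One coset consists of involutions. Either they all have class 2A, or $o$ is positive on all of~$\cB$. Again the mean exceeds $1/24$.
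\item If $\cB$ is exceptional, the values of $o$ on the three cosets are $\frac1{16},\frac1{16},0$ for class~22, and $\frac18,0,0$ otherwise. The mean equals $1/24$.
\end{itemize}
By Lemma~\ref{lem:null}(i), we get
\begin{equation}\label{eq:vanish}
 E[u,w] = 0 \quad \text{unless $\langle \bar u,\bar w \rangle$ is exceptional.}
\end{equation}
If $\cB$ is exceptional, then $\cB = \cA$, or $\cB$ has class~13 and $\cA$ has class~22. In both cases $\bar u_0 \in \cB \setminus 2\cB$, so the orbit contains a pair $(\bar u_0,\bar w')$. The same lemma shows that $H[u_0,w']$ is zero or has a non-zero constant term. These constant terms are linear combinations of the differences of the~$d_k$. Hence the $d_k$ determine the form.

Next we list the possible $d_k$, for both $F'$ and $\iota F$. They are non-negative integers. By~\eqref{eq:vanish} for $(u_0,0)$ and Table~\ref{tab:classes}, their sum is $1$ for class~27, and $2$ otherwise. Choose $w$ such that $\bar u_0$ and $\bar w$ generate~$\cA$.

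\emph{Class 27.} The possibilities are $(1,0)$ and $(0,1)$.

\emph{Class 13.} The form $\phi[u_0,w]$ is null and non-zero. By the averaging argument, its coefficient of $q^{1/8}\zeta$ is non-zero, so that $d_0 \ne d_1$. This holds for every choice of~$u_0$. Thus $d(\mu) \in \{0,2\}$ for all $\mu$ of norm $1/8$, a property that $\iota$ preserves. The possibilities are $(2,0)$ and $(0,2)$.

\emph{Classes 23 and 24.} We have $\phi[u_0,2w] = 0$ by (G4), and~\eqref{eq:vanish} transfers this to $\iota F$. Hence $d_0 + d_2 = d_1 + d_3 = 1$. This leaves the four cyclic shifts of $(1,1,0,0)$.

\emph{Class 22.} We have $\phi[u_0,\pm w] = 0$, so $d_{k+2} = d_k$. Here $\cD = (\ZZ/8 \times \ZZ/2)^2$, with the form $y^2/4 - x^2/16$ on each factor. Every $\mu$ of norm $1/8$ has order~$8$, and so $\mu_{k+2} = 5\mu_k$. Thus $d(5\mu) = d(\mu)$ for all such~$\mu$, a property that $\iota$ preserves. The possibilities are $(1,0,1,0)$ and $(0,1,0,1)$.

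In every case the possibilities form one orbit under cyclic shifts, of the stated size. Finally, $d_k$ is the pole order along $(\mu_k + v/2)^\perp$, where $\mu_k$ is represented by a vector of norm exactly $1/8$. Indeed, all pole vectors have norm $-1/8$ or $-1/16$, so no other multiple contributes.
\end{proof}

\subsection{The modular groups}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
By Proposition~\ref{prop:product}, it remains to find $G = G(\Phi_{g_1,g_2})$. If all levels are at most~$4$, then there are no poles by Table~\ref{tab:classes}. This proves~(i).

The group $\Gamma(L)$ fixes $v/2 \in L^\vee/L$, so it acts on the orthogonal complement~$\cD$. By Proposition~\ref{prop:rigid}, parts (ii) and~(iii) follow once we know that $\gamma L \subseteq L$ for all $\gamma \in G$. This is clear if $L_0 = L$. By Table~\ref{tab:types}, the following cases remain. We use the coordinates $i_1,i_2,j_1,j_2$ of~\eqref{eq:type}, and the coefficient $t$ of~$v$.

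\emph{Classes 15, 16, 34.} The type is $(m,n;0,1,0)$ with $n \in \{3,4\}$. We have $L = L_0 + \ZZ x_2$, with $x_2 \in nL_0^\vee$ and $Q(x_2) = 1$. So $y = \gamma x_2$ also lies in $nL_0^\vee$ and has norm~$1$. The first property gives
\[
 i_1, j_1 \in \tfrac nm \ZZ, \qquad j_2,\, ni_2 \in \ZZ, \qquad t \in \tfrac n2 \ZZ
\]
for the coordinates of~$y$. The second then gives $t \in \ZZ$, $n \mid t^2$, and $j_2(ni_2 + j_2) \equiv 1 \pmod n$. Units modulo $n$ have square~$1$. Hence $i_2 \in \ZZ$, and $y \in L$.

\emph{Classes 13, 14, 22, 30, 31, 32.} Here $2L \subseteq L_0$. Let $y \in \gamma L$. Then $y \in \frac12 L_0$ and $Q(y) \in \ZZ$. Also $(y,v)$ is even, since $\gamma^{-1}v \in v + 2L$. Thus $t \in \ZZ$ and $i_1,i_2 \in \frac12\ZZ$. Further, $j \in \ZZ^2$. For the classes 30--32 this follows from $2y \in L_0$. For the others, a non-integral $j$ would give $Q(y) \equiv \frac12 \pmod 1$. So $y \in L + p$ for some $p \in \frac12\Lambda^*$.

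Let $x$ be a pole vector. Then $\gamma^{-1}x = sx'$ for a pole vector $x'$ and a real number~$s$. Both $(\gamma^{-1}x,v)$ and $(x',v)$ are odd, so $s$ is a quotient of odd integers. Since also $\gamma^{-1}x \in L_0^\vee \subseteq \frac12 L^\vee$, we get $\gamma^{-1}x \in L^\vee$. Therefore $(y,x) \in \ZZ$.

The elements $u = \eps_2$ and $u = \eps_1 + \eps_2$ have class 4A, 4C, 6B, or 10A, so there are pole vectors over both. Hence $\langle p,u \rangle \in \ZZ$ for both, and $y \in L$.

\emph{Class 27.} We prove~(iv). Put $(X,Y,X',Y') = (2j_1,\, 4i_1+2j_1,\, 8j_2,\, 8i_2)$. Then $M_0^\vee = \ZZ^4$ with $Q = XY/4 + X'Y'/8$. Moreover $M = M_0 + \ZZ(2,2,0,0)$, and $M^\vee$ is given by $X \equiv Y \pmod 2$. The pole divisor is described by the function $d$, with values in $\{0,1\}$, on the classes of norm $1/8$ in~$\cD$. These classes satisfy $2XY + X'Y' \equiv 1 \pmod 8$.

By Proposition~\ref{prop:rigid} and its proof, an isometry of $\cD$ takes $d$ to $d$ or to $1-d$. For $s = 1,3,7$, the isometry $(X',Y') \mapsto (sY',sX')$ fixes a class of norm $1/8$ with $(X',Y') = (1,s)$. So it fixes~$d$. These three maps generate a group that is transitive on the pairs $(X',Y')$ with a given odd product modulo~$8$. Hence $d$ depends only on $(X,Y)$. The two classes over a given $u_0$ show that $d(X,Y) + d(X,Y+2) = 1$. Consequently, for a suitable sign $\epsilon$, the support of $d$ in $M_0^\vee/M_0$ is $S_0$ or $S_2$, where
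\begin{equation}\label{eq:S}
 S_k = \{ \mu \in M_0^\vee/M_0 : Q(\mu) \equiv \tfrac18 \bmod 1,\ X'(X - \epsilon Y) \equiv k \bmod 4 \}.
\end{equation}
It suffices to show that $S_0,\dots,S_3$ form one orbit of $\Gamma(L_0)$. The unipotent isometry $(X,Y,X',Y') \mapsto (X,\,Y+X',\,X',\,Y'-2X)$ permutes them cyclically.

Conversely, $S_0$ consists of the classes of norm $1/8$ that are orthogonal to $(-\epsilon,1,0,0)$. This element has order~$4$ and norm $-\epsilon/4$. Up to sign, every element of that order and norm has the shape $\xi = (2ab - \epsilon,\, 1,\, 2a,\, 2b)$ with integers $a,b$. For $\mu \in S_k$ we compute
\[
 4X' \cdot (\mu,\xi) \equiv k + a + b + 2aY(b+X) \pmod 4 .
\]
If $k+a+b$ is odd, the right side is not zero. If it is even, then $b + X \equiv a + Y \pmod 2$, and the last term vanishes. So the classes of norm $1/8$ orthogonal to $\xi$ form the set $S_{-a-b}$. This completes the proof.
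\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the pair $(1,g)$ we have $L_0 = L = L_g$. So (i) is a case of Theorem~\ref{thm:pairs}. From now on we write $N$ and $h$ for $N_g$ and~$h_g$.

(ii) The lattice $L_g$ consists of the vectors of integral norm in $L' = L_g + \ZZ z$. Hence $\Gamma(L_g)$ is the stabilizer of~$L'$. Let $\gamma \in \Gamma_0^{(2)}(N)$. Then $\gamma^{-1}$ maps $1$, the entries of $Z$, and $\det Z$ to $\det(CZ+D)$, the entries of $(AZ+B)\operatorname{adj}(CZ+D)$, and $\det(AZ+B)$. It follows that on $L'$ it keeps $p_1$, $2t$, $u_1$ integral, and acts by
\[
 u_2 \mapsto u_2 \det A \pmod N, \qquad p_2 \mapsto p_2 \det D \pmod 1 .
\]
We have $\det A \det D \equiv 1 \pmod N$ and $h \mid 12$. So $\det A \equiv \det D \pmod h$, and $L'$ is preserved.

Conversely, let $\gamma \in \Gamma(L_g) \cap \Sp_2(\ZZ)$. It preserves the lattice of integral polynomials in~$L'$, which is given by $N \mid u_2$. So it preserves the dual lattice $L_{\mathrm{1A}} + \frac1N\ZZ$, and $\det(CZ+D) \in \ZZ + NL_{\mathrm{1A}}$. This polynomial is primitive in $L_{\mathrm{1A}}$, so its constant term $\det D$ is prime to~$N$. Its linear term is $\operatorname{tr}(\operatorname{adj}(D)CZ)$, and $\operatorname{adj}(D)C$ is symmetric. Hence $\operatorname{adj}(D)C \equiv 0$ and $C \equiv 0 \pmod N$.

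(iii) Write $L_g = (\ZZ\tau_1 + \ZZ\tau_2) \oplus L_1$ as an orthogonal sum. For $a \in L_1$ and $i = 1,2$, consider the Eichler transformation
\[
 E_i(a) : x \mapsto x + (x,\tau_i)\,a - (x,a)\,\tau_i - Q(a)(x,\tau_i)\,\tau_i .
\]
It comes from a unipotent element of $\Gamma(L_g) \cap \Sp_2(\QQ)$, and it is additive in~$a$. It fixes $v$ if $a \in M$, and it lies in $\Gamma_0^{(2)}(N)$ if $a = v$. Let $\Gamma'$ be generated by $\Gamma_0^{(2)}(N)$ and all $E_i(a)$. For the first claim, it suffices to show that $\Gamma'$ is transitive on~$R$.

Let $x = b_1\tau_1 + b_2\tau_2 + y \in R$, with $y \in v/2 + L_1$, and work over $\ZZ_\ell$ for a prime~$\ell$. We have $4b_1b_2 + (y,2y) = -1$. If neither $b_i$ is a unit, then applying $E_2(2y)$ makes $b_2$ a unit. After interchanging the indices if necessary, we may therefore assume that $b_2$ is a unit. Then $E_1((v/2-y)/b_2)$ maps $x$ to $b_2\tau_2 + v/2$, and $E_2(-b_2v)$ maps this to $v/2$.

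Hence $x = k(v/2)$ for some $k$ in the closure $K$ of $\Gamma'$ in the finite adelic points of $\Sp_2$. As $\Gamma'$ contains a principal congruence subgroup, $K$ is open and $K \cap \Sp_2(\QQ) = \Gamma'$. By Witt's theorem, $x = \gamma(v/2)$ for some $\gamma \in \Sp_2(\QQ)$; determinant and spinor norm can be adjusted on $\QQ\tau_1 + \QQ\tau_2$. The stabilizer of $v$ is $\SL_2 \times \SL_2$. By strong approximation, it has a rational point $\gamma'$ in $\gamma^{-1}kK$. Then $\gamma\gamma'$ lies in $\Gamma'$ and maps $v/2$ to~$x$.

We turn to the character. By~\cite{AI05}, $\Gamma_0^{(2)}(N)$ is generated by its Jacobi subgroup and the interchange of $\tau_1$ and $\tau_2$. On the Jacobi subgroup, the character is that of the leading coefficient $\eta_g\phi_{-2,1}$, namely $\varsigma_g(\det D)$. The interchange has $\det D = -1$ and fixes $\Phi_g$. Its character is thus $(-1)^{k_g} = \varsigma_g(-1)$, where $k_g$ is the weight of~$\Phi_g$.

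Finally, $\cZ_g(\tau,0) = \operatorname{fix}(g)$ gives Cheng's formula $\Phi_g = (2\pi i z)^2\, \eta_g(\tau_1)\eta_g(\tau_2) + O(z^3)$. An element that stabilizes the diagonal maps $z$ to $\pm z/\det(CZ+D)$. So it acts on $\eta_g(\tau_1)\eta_g(\tau_2)$, in weight $k_g+2$, with the same character as on~$\Phi_g$.
\end{proof}

\subsection{S-duality}

Let $J \subset M \otimes \RR$ be any isotropic plane spanned by vectors of~$M$. Replacing $\Lambda$ by the dual of $J \cap M$, and $\Lambda_0$ by the image of $M$ in it, we define types of $(M,J)$ as in Section~\ref{ssec:types}. If $(M,J)$ and $(M',J')$ have a common type, they are isometric.

\begin{lemma}\label{lem:cusps}
Let $M$ belong to a commuting pair. Then $(M,J)$ has the type of $(M,I)$, with two possible exceptions. The type of the cyclic class 4B may be exchanged with that of class~7, and the type of 8A with that of class~12.
\end{lemma}

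\begin{proof}
\emph{Case 1: $\cA$ is cyclic, or $c$ is odd, or $\cA$ has class 34.} The image of $J \cap M^\vee$ in $\cD$ is a Lagrangian, that is, an isotropic subgroup of order $|\cD|^{1/2}$. By the first congruence in~\eqref{eq:abc}, if it is isometric to the Lagrangian of a commuting pair, then $(M,J)$ has the type of that pair.

We can treat each prime $\ell$ separately. Write $U_k$ for $(\ZZ/k)^2$ with the form $xy/k$. By~\eqref{eq:type}, each non-trivial $\ell$-part of $\cD$ occurs in the following list.
\[
\begin{array}{llc}
 \text{group} & \text{form} & \text{number of Lagrangians} \\ \hline
 (\ZZ/2)^2 & (y^2-x^2)/4 & 1 \\
 \ZZ/8 \times \ZZ/2 & y^2/4 - x^2/16 & 1 \\
 (\ZZ/4)^2 & (x^2+xy+y^2)/4 & 1 \\
 \ZZ/9 & 2x^2/9 & 1 \\
 (\ZZ/4)^2 & (y^2-x^2)/8 & 2 \\
 U_\ell \text{ or } \ZZ/9 \oplus U_3 & & 2 \\
 U_4 & & 3 \\
 U_8 & & 4
\end{array}
\]
Where there are two Lagrangians, a sign change or the swap $x \leftrightarrow y$ interchanges them. For $U_4$ and $U_8$ there are two orbits, consisting of the cyclic and the non-cyclic Lagrangians. The form $U_4$ occurs exactly for 4B and class~7, and $U_8$ exactly for 8A and class~12. So each of these orbits comes from a commuting pair.

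\emph{Case 2: $m$ and $c$ are even, and $a$ or $b$ is odd.} These conditions say that all inner products in $M$ are even and that $Q$ takes an odd value. So they hold for any type $(m',n';a',b',c')$ of $(M,J)$, and $m'n' = |\cA| \in \{4,8,16\}$. We may assume $c' = 0$, by completing the square if $m' = 4$. Let $W$ be the image of $Q(\cD)$ in $\QQ/\frac14\ZZ$.

If $|\cA| = 4$, then $\mathfrak q$ is a non-zero linear form modulo~$2$. All of these are equivalent.

If $|\cA| = 8$, then $W = \{0, -b'/16\}$ determines $b'$ modulo~$4$. If $b'$ is even, then $a'$ is odd. If $b'$ is odd, we can make $a'$ even by replacing $\eps_1$ with $\eps_1 + 2\eps_2$ if necessary.

If $|\cA| = 16$, then $W = \{0,\frac18\}$ for class~27, and $W = \{0,-\frac1{16},\frac18\}$ for class~22. For $m' = 4$ we have $W = -\frac1{16}\{0,a',b',a'+b'\}$. This forces class~22 and $a' \equiv b' \equiv 1 \pmod 4$. For $m' = 2$, the set $W$ contains $-b'/64$ and $-b'/64 + 1/8$, which forces $8 \mid b'$. Then $W = \{0,\frac18\}$, so the class is~27, and $a'$ is odd.

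\emph{Case 3: the remaining types.} These are $(m,n;0,0,0)$ with $m > 1$, $(2,4;0,2,0)$, and $(4,4;0,2,0)$. They are rescalings of $(1,n/m;0,0,0)$ with $n/m \le 3$, of $(1,2;0,1,0)$, and of $(2,2;0,1,0)$. Rescaling $Q$ multiplies the types of all planes by the same factor, so the previous cases apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
In terms of polynomials, $I = \RR + \RR\tau_1$. By~\eqref{eq:kappa}, the vectors of $M$ orthogonal to~$1$, taken modulo constants, form the lattice
\[
 K_{g_1} = \ZZ\,\tau_1 + \ZZ\,(n_{g_1}\tau_2 + \tau_1/h_{g_1}).
\]
It has determinant $-n_{g_1}^2$, and its primitive isotropic vectors are $\pm\tau_1$ and $\pm N\tau_2$. In particular, $J = \RR + \RR\tau_2$ is spanned by vectors of~$M$.

By Lemma~\ref{lem:cusps}, there are a commuting pair $(g_1',g_2')$ with lattice $M'$ and an isometry $\iota : M \to M'$ with $\iota(J) = I$. If $\cA$ is exceptional, we can take $\langle g_1',g_2' \rangle = \cA$. Otherwise we can take this group to be non-exceptional. After changing the generators $g_1',g_2'$ by an element of $\GL_2(\ZZ)$, we have $\iota(1) = 1$, and $\iota(\tau_2)$ is a positive multiple of $\tau_1$ plus a constant.

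Now $\iota$ induces an isometry $K_{g_1} \to K_{g_1'}$. Comparing determinants and primitive isotropic vectors, we see that $g_1'$ has the same order and level as~$g_1$, and that
\[
 \iota(\tau_1) = N\tau_2 + s_1, \qquad \iota(\tau_2) = \tau_1/N + s_2
\]
for some real $s_1,s_2$. Order and level determine a class of $M_{24}$ up to inversion. Conjugating or inverting the pair $(g_1',g_2')$ changes neither its kernel $\Lambda_0$ nor the numbers in~\eqref{eq:abc}. So it changes $M'$ only by an isometry that is the identity on~$I$. We may therefore assume $g_1' = g_1$.

Extend $\iota$ by $\iota(v) = v$. An isometry of $V$ is determined by its restriction to the orthogonal complement of the isotropic vector~$1$. Hence $\iota$ is the substitution $x \mapsto x \circ \gamma$, where $\gamma \in \Sp_2(\RR)$ acts by
\[
 \gamma(\tau_1,z,\tau_2) = (N\tau_2 + s_1,\ z,\ \tau_1/N + s_2).
\]
Thus $\Phi_{g_1,g_2} \circ \gamma$ has the weight and the divisor of the Borcherds product of $\iota F$. By Proposition~\ref{prop:rigid}, $\iota F$ is $F'$ or one of its translates. A translation only changes $s_1$. So $\Phi_{g_1,g_2} \circ \gamma$ is proportional to $\Phi_{g_1,g_2'}$ for suitable $s_1$.
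\end{proof}

\section{Conclusion}\label{sec:conclusion}

Each of Cheng's products is as symmetric as its zeros allow: $G(\Phi_g)$ is the full stabilizer of the zero divisor, and it depends only on the order and the level of~$g$. For a non-exceptional pair, the lattice $M$ determines the product. The five exceptional classes are those in which holomorphic modular forms of weight $1/2$ contribute to the input.

For $g_1 \ne 1$ we have found the modular group of $\Phi_{g_1,g_2}$, but we have not computed its character. The argument for Theorem~\ref{thm:main}(iii) uses a unimodular hyperbolic plane in~$M$, which many non-cyclic types lack.

\appendix
\section{Tables}\label{app:tables}

\begin{table}[h]
\begin{tabular}{lrrrl@{\hspace{3em}}lrrrl}
\toprule
$g$ & $n_g$ & $N_g$ & $k_g$ & $P_g$ & $g$ & $n_g$ & $N_g$ & $k_g$ & $P_g$ \\
\midrule
1A & 1 & 1 & 10 & $0$ & 7AB & 7 & 7 & 1 & $q^{1/7}$ \\
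2A & 2 & 2 & 6 & $0$ & 8A & 8 & 8 & 1 & $q^{1/8}$ \\
2B & 2 & 4 & 4 & $0$ & 10A & 10 & 20 & 0 & $2q^{3/20}$ \\
3A & 3 & 3 & 4 & $0$ & 11A & 11 & 11 & 0 & $2q^{2/11}$ \\
3B & 3 & 9 & 2 & $6q^{2/9}$ & 12A & 12 & 24 & 0 & $q^{1/8} + 2q^{5/24}$ \\
4A & 4 & 8 & 2 & $2q^{1/8}$ & 12B & 12 & 144 & $-1$ & $2q^{23/144} + 2q^{35/144}$ \\
4B & 4 & 4 & 3 & $0$ & 14AB & 14 & 14 & 0 & $q^{1/7} + 2q^{3/14}$ \\
4C & 4 & 16 & 1 & $4q^{3/16}$ & 15AB & 15 & 15 & 0 & $q^{2/15} + q^{1/5}$ \\
5A & 5 & 5 & 2 & $2q^{1/5}$ & 21AB & 21 & 63 & $-1$ & $q^{8/63} + q^{11/63} + q^{2/9}$ \\
6A & 6 & 6 & 2 & $2q^{1/6}$ & 23AB & 23 & 23 & $-1$ & $q^{3/23} + q^{4/23}$ \\
6B & 6 & 36 & 0 & $2q^{5/36}$ \\
\bottomrule
\end{tabular}
\medskip
\caption{The order and level of $g$, and the weight $k_g$ of $\Phi_g$. For $g \ne 1$, the coefficient of $\zeta$ in $\cZ_g|S$ is $-P_g + O(q^{1/4})$.}
\label{tab:classes}
\end{table}

\begin{table}[h]
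\begin{tabular}{llll}
\toprule
class of $\cA$ & classes of $\eps_1,\eps_2,\eps_3$ & $(m,n;a,b,c)$ & condition for $M_0$ \\
\midrule
1, 2, 3 & 2A, 2A, 2A & $(2,2;0,0,0)$ & \\
4, 5, 6 & 2B, 2B, 2B & $(2,2;1,1,1)$ & $j_1, j_2$ even \\
7 & 2A, 2A, 2B & $(2,2;0,0,1)$ & \\
8, 9 & 2A, 2B, 2B & $(2,2;0,1,0)$ & $j_2$ even \\
10, 11 & 2A, 4A, 2A & $(2,4;0,2,0)$ & \\
12 & 2A, 4B, 2B & $(2,4;0,0,1)$ & \\
13, 14 & 2B, 4A, 2B & $(2,4;1,2,0)$ & $j_1$ even \\
15, 16 & 2A, 4C, 2B & $(2,4;0,1,0)$ & $j_2$ even \\
17, 18, 19 & 2A, 4B, 2A & $(2,4;0,0,0)$ & \\
20, 21 & 2B, 4B, 2B & $(2,4;1,0,0)$ & $j_1$ even \\
22 & 4C, 4C, 4A & $(4,4;1,1,0)$ & $j_1+j_2$ even \\
23, 24 & 4B, 4A, 4A & $(4,4;0,2,0)$ & \\
25, 26 & 4B, 4B, 4B & $(4,4;0,0,0)$ & \\
27 & 2B, 8A, 2B & $(2,8;1,0,0)$ & $j_1$ even \\
28, 29 & 2A, 6A, 2A & $(2,6;0,0,0)$ & \\
30, 31 & 2B, 6B, 2B & $(2,6;1,1,1)$ & $j_1, j_2$ even \\
32 & 2B, 10A, 2B & $(2,10;1,5,1)$ & $j_1, j_2$ even \\
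33 & 3A, 3A, 3A & $(3,3;0,0,0)$ & \\
34 & 3A, 3B, 3B & $(3,3;0,1,0)$ & $3 \mid j_2$ \\
\bottomrule
\end{tabular}
\medskip
\caption{The lattices $L = M \oplus \ZZ v$ and $L_0 = M_0 \oplus \ZZ v$ for non-cyclic~$\cA$, in the coordinates~\eqref{eq:type}. An empty entry means $M_0 = M$. For $\cA = \langle g \rangle$, the type is $(1,n_g;0,n_g/h_g,0)$ and $M_0 = M$.}
\label{tab:types}
\end{table}

\clearpage
\end{document}
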